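\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\lo}{\underline\rho}
\newcommand{\up}{\overline\rho}
\newcommand{\vel}{\mathsf v}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Non-uniqueness for doubly nonlinear parabolic obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the obstacle problem for $\partial_t\beta(u)=\Delta_pu$ with a continuous time-dependent obstacle can have a continuum of solutions, for every $p>1$ and in every dimension.
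This happens for $\beta(u)=|u|^{m-1}u$ whenever $0<m\le(p-1)/(2p-1)$, which includes the porous medium equation with exponent at least $3$.
It also happens for suitable $\beta$ with $1\le\beta'\le1+\varepsilon$, zero initial and boundary values, and a nonnegative compactly supported obstacle.
For $p=2$ this equation is uniformly parabolic and arbitrarily close to the heat equation.

Each solution has a finite reaction measure and satisfies the classical contact condition.
It is both a renormalized entropy solution and a variational solution, and it is a limit of solutions with bounded reactions and uniformly convergent obstacles.
The proof redistributes the reaction in time on finer and finer scales, until different multiples of one measure produce contact on the same set.
\end{abstract}
\maketitle

\section{Introduction}

An obstacle problem keeps a diffusion above a given function by a reaction that acts only at contact.
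For the heat equation and the evolutionary $p$-Laplace equation, this rule determines the solution for every continuous obstacle; see \cite{KKS,LP}.
One expects the same when the time derivative is nonlinear as well.
We show that this expectation is false.

Let $D\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, $T>0$, $D_T:=D\times(0,T)$ and $p>1$.
We consider
\begin{equation}\label{eq:problem}
\partial_t\beta(u)=\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr)+\nu,\qquad u\ge\psi,\qquad\nu\ge0,\qquad\int(u-\psi)\dd\nu=0
\end{equation}
in $D_T$, with zero lateral boundary values and initial value $\xi$.
The model case is $\beta(u)=|u|^{m-1}u$.
For $p=2$ it gives the porous medium equation with exponent $1/m$, and for $m=(p-1)/(2p)$ it gives the operator of shallow ice-sheet dynamics \cite{Calvo}.

Variational solutions of such problems are constructed in \cite{AL,BLS,Sch1,Sch2}, and Moring and Sch\"atzler \cite{MS} study signed solutions with continuous obstacles when $p=2$.
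Uniqueness has been the persistent difficulty.
For the porous medium equation, the smallest supersolution above a suitable nonnegative obstacle is a variational solution \cite{AvL,KLS,MSch}, and the converse is posed as an open problem in \cite{AvL}.
Without an obstacle, uniqueness follows by doubling the time variable \cite{Otto,CW}; see \cite{ALP,AP} for recent extensions to time-dependent boundary values.

The closest work is that of Liu \cite{Liu}, which builds on the entropy formulation of Du and Liu \cite{DL}.
It proves existence for a class of continuous time-dependent obstacles.
It also proves $L^1$ comparison and minimality for every continuous nondecreasing $\beta$, and uniqueness when $\beta$ is strictly increasing, provided that the obstacle does not depend on time.
Our results show that this last restriction cannot be removed.

\subsection{Two non-uniqueness theorems}

Solutions are understood in the strong sense of Definition \ref{def:solution}: the reaction is a finite measure, $u$ is continuous near its support, and $u=\psi$ on that support.

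\begin{thm}[Power nonlinearities]\label{thm:power}
Let $p>1$ and $\beta(u)=|u|^{m-1}u$ with
\begin{equation}\label{eq:range}
0<m\le\frac{p-1}{2p-1}.
\end{equation}
Let $\xi\in L^\infty(D)$ be bounded above by a negative constant on some ball.
Then there is a continuous obstacle $\psi\le0$, equal to $-\|\xi\|_\infty$ outside a compact subset of $D_T$, for which \eqref{eq:problem} has a continuum of solutions.
\end{thm}

The range \eqref{eq:range} contains the ice-sheet exponents for every $p$.
For $p=2$, the theorem says that the problem of keeping a solution of $\partial_t\rho=\Delta\rho^{n}$, $n\ge3$, below a continuous nonnegative function is ill-posed.
The next result shows that neither degeneracy nor the sign of the obstacle is responsible.

\begin{thm}[Almost linear nonlinearities]\label{thm:almost-linear}
Let $p>1$ and $\varepsilon>0$.
There is a Lipschitz function $\beta$ with $\beta(0)=0$, smooth except at one point, such that
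\[
1\le\beta'\le1+\varepsilon
\]
and the following holds.
For every $D$ and $T$ there is an obstacle $0\le\psi\in C_c(D_T)$ for which \eqref{eq:problem} with $\xi=0$ has a continuum of solutions.
\end{thm}

Both results follow from Theorem \ref{thm:main}, which gives more.
The solutions form an increasing family $(u_\kappa)_{\kappa_0\le\kappa\le1}$, and the singular part of the reaction of $u_\kappa$ is $\kappa\lambda$ for one nonzero measure $\lambda$.
Every $u_\kappa$ is a renormalized entropy solution in the sense of \cite{Liu} and a variational solution.
For $p\ge2$ the data satisfy the hypotheses of the existence theorem of \cite{Liu}.
Thus uniqueness, $L^1$ comparison and minimality all fail in that setting.

Moreover, every $u_\kappa$ is a limit of solutions with bounded reactions whose obstacles converge uniformly to $\psi$.
A notion of solution that admits solutions with bounded reactions and is closed under such limits therefore cannot restore uniqueness.

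We do not claim that \eqref{eq:range} is optimal.
Our obstacles are only known to be continuous, and Theorem \ref{thm:power} uses a nonpositive one.
The results therefore do not decide the case of smooth obstacles, or of nonnegative obstacles for a pure power.

\subsection{Redistribution of the reaction}

We describe the idea informally.
After a change of variable, the equation becomes $\partial_t\rho=\Delta_p\Phi(\rho)-\nu$, and the reaction is a sink.
We look for a sink such that both it and a smaller multiple of it bring $\rho$ down to zero where they act, but never below zero.

Suppose a sink removes a thin layer of mass from a set at one instant.
We let it act first on fine stripes, and a little later on the rest of the set.
In between, mass diffuses into the stripes, so the second half of the sink acts at a lower level.
Away from the set, almost nothing has changed.
The loss of level is comparable to $\Phi'(\rho)^{1-1/p}$ for a short delay, and is independent of $\rho$ for a long one.

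When this operation is repeated on finer and finer scales, the level seen by the sink follows an ordinary differential equation.
For a power it behaves like $\dot\rho=-c\,\rho^{(1/m-1)(1-1/p)}$, where $c$ depends on the strength of the sink.
Condition \eqref{eq:range} says exactly that all trajectories tend to zero without reaching it.
For Theorem \ref{thm:almost-linear} we alternate short and long delays, so that the lagging trajectory repeatedly catches up.
The use of widely separated scales is in the spirit of convex integration and of homogenization by small holes \cite{CM}.

Section \ref{sec:main} fixes the solution concepts and states the general theorem.
Section \ref{sec:sinks} studies the redistribution of sinks in time.
Section \ref{sec:construction} carries out the iteration and proves the theorems.

\section{Solution concepts and main result}\label{sec:main}

Write $A(\zeta):=|\zeta|^{p-2}\zeta$ and $p':=p/(p-1)$.
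We omit Lebesgue measure from integrals.

\begin{defn}[Solution]\label{def:solution}
Let $\psi\in C(\overline D\times[0,T])$.
A pair $(u,\nu)$ is a solution of \eqref{eq:problem} if the following hold.
\begin{itemize}
\item[(i)] $u\in L^\infty(D_T)\cap L^p(0,T;W_0^{1,p}(D))\cap C([0,T];L^1(D))$, $u(0)=\xi$ and $u\ge\psi$.
\item[(ii)] $\nu$ is a finite nonnegative measure with compact support in $D_T$, and $\partial_t\beta(u)=\dv A(\nabla u)+\nu$ in distributions.
\item[(iii)] $u$ is continuous in a neighborhood of $\supp\nu$, and $u=\psi$ on $\supp\nu$.
\end{itemize}
\end{defn}

We recall two other formulations.
In both, $\phi\ge0$ is smooth on $\overline D\times[0,T]$ and vanishes near $t=T$.
The \emph{entropy inequality} is
\begin{equation}\label{eq:entropy}
-\int_{D_T}\partial_t\phi\int_\xi^u\eta\dd\beta-\int\eta(\psi)\phi\dd\nu\le-\int_{D_T}A(\nabla u)\cdot\nabla\bigl(\eta(u)\phi\bigr)
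\end{equation}
for bounded nondecreasing $\eta\in C^1(\R)$, where either $\eta(0)=0$ or $\phi$ vanishes near $\partial D$.
If $|u|\le\|\psi\|_\infty$, the cutoffs used in \cite{Liu} are inactive, and \eqref{eq:entropy} makes $(u,\nu)$ a renormalized entropy solution with zero defect measures.
With $\mathcal B(r):=\int_0^rs\dd\beta(s)$, the \emph{variational inequality} (cf.\ \cite{BLS,MS}) is
\begin{multline}\label{eq:variational}
\int_{D_T}\Bigl\{\partial_t\phi\,[\mathcal B(u)-\beta(u)v]-\phi\,\beta(u)\partial_tv+A(\nabla u)\cdot\nabla\bigl(\phi(v-u)\bigr)\Bigr\}\\
+\int_D\phi(0)[\mathcal B(\xi)-\beta(\xi)v(0)]\ge0
\end{multline}
for all $v\in L^p(0,T;W^{1,p}(D))$ with $v\ge\psi$ and $\partial_tv\in L^1(D_T)$ such that $\phi v$ has zero lateral trace.

\begin{assumption}[Time nonlinearity]\label{ass:beta}
The function $\beta$ is a homeomorphism of $\R$ with $\beta(0)=0$.
For some $r_*\ge0$, it is $C^1$ on $\R\setminus\{r_*\}$, and $\beta'$ has a positive lower bound on each bounded subset of $\R\setminus\{r_*\}$.
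\end{assumption}

We use the variable $\rho$ and the function $\Phi$ defined by
\begin{equation}\label{eq:change}
\rho=\beta(r_*)-\beta(u),\qquad\Phi(\rho)=r_*-u,\qquad\rho_0:=\beta(r_*)-\beta(\xi).
\end{equation}
Then $\Phi(0)=0$, $\Phi$ is locally Lipschitz, and $\Phi'$ is continuous and positive away from $0$.
Put
\[
\sigma(r):=\Phi'(r)^{1/p'}\qquad(r>0).
\]

Let $Z(y,t)$ be the solution of $\partial_tZ=(|Z_y|^{p-2}Z_y)_y$ on $\R/2\mathbb Z$ with initial value $\one_{(0,1)}$, and define
\[
\mathcal L(r):=\int_1^2Z(y,r^p)\dd y\qquad(r>0).
\]

\begin{lem}[Leakage function]\label{lem:leak}
The function $\mathcal L$ is continuous, $\mathcal L(r)\to1/2$ as $r\to\infty$, and
\[
c\min\{r,1\}\le\mathcal L(r)\le C\min\{r,1\}
\]
with positive constants depending only on $p$.
\end{lem}

\begin{proof}
We have $0\le Z\le1$, $\int_0^2Z=1$, and $Z$ is continuous in time with values in $L^2$.
Let $t=r^p$. Then $\mathcal L(r)=\int_0^1(1-Z(t))$, and the energy identity gives
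\[
E(t):=\int_0^t\!\int_0^2|Z_y|^p=\frac12\int_0^2Z(t)(1-Z(t))\le\mathcal L(r).
\]
For $r<1/2$, test the equation with $\min\{1,\operatorname{dist}(y,[0,1])/r\}$.
H\"older's inequality gives $\mathcal L(r)\le2r+\mathcal L(r)^{1/p'}(2r)^{1/p}$, which proves the upper bound.

For small $t$ we now have $\mathcal L(r)\le1/4$, so $Z(t)$ takes values both $\le1/4$ and $\ge3/4$.
As in the Modica--Mortola argument \cite{MM}, for almost every such $t$,
\[
c\le\int_0^2\bigl(Z(1-Z)\bigr)^{1/p'}|Z_y|\le(2E)^{1/p'}(E')^{1/p}.
\]
Hence $E(t)\ge ct^{1/p}$ for small $t$.
Since $E$ is nondecreasing, the lower bound follows.
Finally, $\|Z(t)-\frac12\|_{L^2}$ is nonincreasing, and its $p$th power is integrable on $(0,\infty)$ by Poincar\'e's inequality.
It therefore tends to zero.
\end{proof}

\begin{defn}[Descending chain]\label{def:chain}
Fix $\kappa_0\in(0,1)$.
For $\gamma>0$ and $\kappa\in\{\kappa_0,1\}$, put
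\[
\vel_\kappa^\gamma(r):=\kappa\,\mathcal L\bigl(\kappa^{1-2/p}\gamma\,\sigma(r)\bigr).
\]
We write $(l,L)\succ(l',L')$ if $0<l'<l$, $0<L'<L$ and, for some $\gamma>0$,
\begin{equation}\label{eq:race}
\int_{L'}^L\frac{\dd r}{\vel_{\kappa_0}^\gamma(r)}<\int_{l'}^l\frac{\dd r}{\vel_1^\gamma(r)}.
\end{equation}
A descending chain is a sequence $(l_0,L_0)\succ(l_1,L_1)\succ\cdots$ with $L_j\to0$.
\end{defn}

Condition \eqref{eq:race} says that a point with speed $\vel_{\kappa_0}^\gamma$ descends from $L$ to $L'$ before a point with speed $\vel_1^\gamma$ descends from $l$ to $l'$.

\begin{thm}[A continuum of solutions]\label{thm:main}
Let Assumption \ref{ass:beta} hold, and let $(l_j,L_j)_{j\ge0}$ be a descending chain for some $\kappa_0\in(0,1)$.
Let $\xi\in L^\infty(D)$, and suppose that on some ball $\rho_0$ takes values in a compact subset of $(l_0,L_0)$.
Put $M:=\max\{\|\rho_0\|_\infty,\beta(r_*)\}$.

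Then there is a continuous obstacle with $r_*-\Phi(M)\le\psi\le r_*$, equal to $r_*-\Phi(M)$ outside a compact subset of $D_T$, and there are solutions $(u_\kappa,\nu_\kappa)$, $\kappa\in[\kappa_0,1]$, of \eqref{eq:problem} with the following properties.
\begin{itemize}
\item[(i)] The set $K:=\{\psi=r_*\}$ is a compact null set. It carries a measure $\lambda\ne0$ such that the singular part of $\nu_\kappa$ is $\kappa\lambda$. In particular, the functions $u_\kappa$ are pairwise distinct.
\item[(ii)] The family $u_\kappa$ is nondecreasing in $\kappa$, and $u_\kappa\le\max\{r_*,\operatorname{ess\,sup}\xi\}$.
\item[(iii)] Each $u_\kappa$ is the limit in $C([0,T];L^1(D))$ of solutions with initial value $\xi$, bounded reaction densities, and continuous obstacles converging uniformly to $\psi$.
\item[(iv)] Each $(u_\kappa,\nu_\kappa)$ satisfies \eqref{eq:entropy} and \eqref{eq:variational}.
\end{itemize}
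\end{thm}

\section{Sinks and their redistribution in time}\label{sec:sinks}

From here through Subsection \ref{sub:proof}, the hypotheses of Theorem \ref{thm:main} are in force.
The solutions we construct will satisfy $|\rho|\le M$, and the chain only involves $(0,L_0]$.
We may therefore alter $\Phi$ outside a bounded interval and assume that it is globally Lipschitz, with constant $\Lambda$.

\subsection{Known results for the obstacle-free equation}

Write $J(\rho):=A(\nabla\Phi(\rho))$ and consider
\begin{equation}\label{eq:free}
\partial_t\rho=\dv J(\rho)+F.
\end{equation}
A \emph{local solution} in $\Omega\times(s,t)$ is a bounded distributional solution with $\rho\in C([s,t];L^1(\Omega))$, $\nabla\Phi(\rho)\in L^p$ and $F\in L^1$.
It is a \emph{Dirichlet solution} if $\Omega=D$ and $\Phi(\rho)-r_*\in L^p(s,t;W_0^{1,p}(D))$.
We use the following standard facts.

\smallskip\noindent
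(F1) \emph{Well-posedness} \cite{AL,BW,Otto,CW}.
For bounded $F$ and $\rho(s)$ there is a Dirichlet solution, and
$\|\rho(t)\|_\infty\le\max\{\|\rho(s)\|_\infty,\beta(r_*)\}+\int_s^t\|F\|_\infty$.
It is the only bounded distributional solution with $\Phi(\rho)-r_*\in L^p(s,t;W_0^{1,p}(D))$ that takes the initial value weakly.
The periodic problem is well posed in the same way.

\smallskip\noindent
(F2) \emph{Kato inequality} \cite{Otto,CW}.
For local solutions $\rho,\tilde\rho$ and $0\le\chi\in C_c^\infty(\Omega)$,
\[
\int_\Omega\chi(\rho-\tilde\rho)^+\Big|_s^t\le\iint_{\{\rho\ge\tilde\rho\}}(F-\tilde F)^+\chi+\iint_{\{\rho>\tilde\rho\}}|J(\rho)-J(\tilde\rho)||\nabla\chi|.
\]
For Dirichlet solutions, any $0\le\chi\in C^\infty(\overline D)$ is allowed.
The choice $\chi=1$ gives comparison and $L^1$ contraction.

\smallskip\noindent
(F3) \emph{Chain rule} \cite[Lemma 1.5]{AL}, \cite[Lemma 1.4]{CW}.
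Let $\rho$ be bounded, $\nabla\Phi(\rho)\in L^p$, and $\partial_t\rho=\dv\mathbf w+F$ with $\mathbf w\in L^{p'}$ and $F\in L^1$.
This equation may be tested with $\eta(\Phi(\rho))\phi$, for monotone $\eta\in C^1$ and smooth $\phi$, if this product has zero lateral trace.
The time term is then $\phi\,\partial_t\int_0^\rho\eta(\Phi(r))\dd r$.

\smallskip\noindent
(F4) \emph{Continuity} \cite[Chapters III and IV]{DiB}, \cite{LSU}.
Local solutions in a cylinder with $|F|\le C$ and $1/C\le\rho\le C$ are uniformly H\"older continuous on every compact set away from the parabolic boundary.
Indeed, in this range \eqref{eq:free} is an equation of $p$-Laplace type for $\rho$.

\smallskip
We also use the following consequence of Kruzhkov's compactness argument.

\smallskip\noindent
(F5) \emph{Compactness}.
A bounded family of distributional solutions, with $\nabla\Phi(\rho)$ bounded in $L^p$ and $F$ bounded in total variation, is relatively compact in $L^1(D_T)$.
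Indeed, spatial mollifications of $\rho$ are bounded in $BV_{\rm loc}$.
They approximate $\rho$ in $L^1_{\rm loc}$ uniformly over the family, since $\Phi^{-1}$ is uniformly continuous on bounded sets.

\subsection{Sinks and short-time bounds}

Choose a ball $B$ of radius $R$ and $c_0>0$ such that the concentric ball $4B$ is compactly contained in $D$ and
\begin{equation}\label{eq:initial}
\Phi(l_0)+3c_0\le\Phi(\rho_0)\le\Phi(L_0)-3c_0\quad\text{on }4B.
\end{equation}
A time $T_0\in(0,T)$ is fixed below.
A set is \emph{elementary} if it is a finite union of half-open boxes.
A \emph{sink} is a measure with compact support in $B\times(0,T_0)$ of the form
\[
G=e+\mu,\qquad\mu=h\sum_{i=1}^I\one_{E_i}\otimes\delta_{t_i},
\]
where $e\ge0$ is a bounded density, $h>0$, the sets $E_i$ are elementary, and $t_1<\dots<t_I$.
We call the terms of $\mu$ \emph{cuts} and $h$ their \emph{depth}.
The \emph{height} of $G$ in $\Omega\times(s,t]$ is
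\[
\int_s^t\|e(\tau)\|_{L^\infty(\Omega)}\dd\tau+h\,\#\{i:\ s<t_i\le t,\ E_i\cap\Omega\ne\emptyset\}.
\]

Let $\rho[G]$ start from $\rho_0$, be the Dirichlet solution with $F=-e$ between the times $t_i$, and jump according to
\[
\rho(t_i+)=\rho(t_i)-h\one_{E_i}.
\]
Thus $\rho(t_i)$ always denotes the value \emph{before} the cut.
We have $\rho[G]\le M$, and $|\rho[G]|$ is at most $M$ plus the total height.
Testing with $\Phi(\rho)-r_*$ bounds $\|\nabla\Phi(\rho)\|_{L^p(D_T)}$ in terms of $\|\rho\|_\infty$ and the total mass $\|G\|$.

\begin{lem}[Short-time bounds]\label{lem:barrier}
For $M',r,\varepsilon>0$ there is $\theta\in(0,r)$, independent of $G$ and $T_0$, with the following property.
Let $\rho=\rho[G]$ satisfy $|\rho|\le M'$ on $D\times(s,t]$, where $t-s\le\theta$.
Suppose that $\alpha\le\Phi(\rho(s+))\le\alpha'$ on $B_r(x_0)\subset D$, and that $G$ has height at most $H$ in $B_r(x_0)\times(s,t]$.
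Then
\[
\alpha-\Lambda H-\varepsilon\le\Phi(\rho)\le\alpha'+\varepsilon\quad\text{on }B_\theta(x_0)\times(s,t].
\]
\end{lem}

\begin{proof}
Let $H(\tau)$ be the height in $B_r(x_0)\times(s,\tau]$, and set
\[
v(x,\tau):=\alpha-\Lambda H(\tau)-C_1|x-x_0|^{p'}-C_2(\tau-s),
\]
with $C_1=3\Lambda M'(r/2)^{-p'}$ and $C_2=\Lambda d(p'C_1)^{p-1}$.
Since $\alpha\le\Lambda M'$, we have $v<\Phi(\rho)$ for $|x-x_0|\ge r/2$.
Also $\dv A(\nabla v)=-C_2/\Lambda$ and $(\Phi^{-1})'\ge1/\Lambda$.
Between cuts, $\Phi^{-1}(v)$ is therefore a local solution with source at most $-H'\le-e$.
At each cut meeting $B_r(x_0)$ it drops by at least $h$.
Now (F2), with $\chi=1$ on $B_{r/2}(x_0)$, gives $v\le\Phi(\rho)$.
The upper barrier $\alpha'+C_1|x-x_0|^{p'}+C_2(\tau-s)$ is treated in the same way.
Choose $\theta$ with $C_1\theta^{p'}+C_2\theta\le\varepsilon$.
\end{proof}

Fix $T_0<T$ smaller than the number $\theta$ given by $(M',r,\varepsilon)=(2M,R,c_0)$, and put
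\[
Q:=\overline{2B}\times(0,T_0].
\]
Suppose that $\rho[G]\ge0$ on $B\times(0,t]$, with $t\le T_0$.
Then the sink acts only where $\rho\ge0$.
Testing with functions supported below the level $\min\{0,\operatorname{ess\,inf}\rho_0\}$ shows that $\rho$ stays above this level, so $|\rho|\le M$ up to time $t$.
Lemma \ref{lem:barrier} and \eqref{eq:initial} then give
\begin{equation}\label{eq:lateral}
\Phi(\rho[G])\ge c_0\quad\text{on }(3B\setminus2B)\times(0,t].
\end{equation}

We call $G$ \emph{positive} if $\operatorname{ess\,inf}_Q\rho[G]>0$.
For a positive sink we write
\[
\lo:=\rho[G],\qquad\up:=\rho[\kappa_0G],\qquad a_i:=\lo(\cdot,t_i),\qquad b_i:=\up(\cdot,t_i).
\]
By comparison, $\lo\le\up$.
By \eqref{eq:lateral} and (F4), both functions are continuous on $Q\setminus\supp\mu$ and on each strip $\overline{2B}\times(t_{i-1},t_i]$.
In particular, $a_i$ and $b_i$ are continuous on $\overline{2B}$.
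By Lemma \ref{lem:barrier}, $\lo$ and $\up$ are upper semicontinuous on $Q$.

\subsection{Delaying the cuts}

Let $G$ be positive, and fix elementary sets $A_i\subset E_i$ such that
\begin{equation}\label{eq:room}
\Phi(a_i)>2\Lambda h\quad\text{on }\overline{A_i}.
\end{equation}
For $\tau_n\downarrow0$ we consider
\[
G_n:=e+h\sum_i\Bigl(\one_{E_i\setminus A_{i,n}}\otimes\delta_{t_i}+\one_{A_{i,n}}\otimes\pi_{i,n}\Bigr),
\]
where $\pi_{i,n}$ is a probability measure on $(t_i,t_i+\tau_n]$.
We use three choices.
\begin{itemize}
\item \emph{Subdivision}: $A_{i,n}=A_i=E_i$, and $\pi_{i,n}$ is uniform on $N$ equally spaced times, with $N$ fixed. The new depth is $h/N$.
\item \emph{Smoothing}: $A_{i,n}=A_i$, and $\pi_{i,n}$ is normalized Lebesgue measure. The delayed part joins the density of the sink.
\item \emph{Splitting}: $\tau_n=sn^{-p}$ with $s>0$ fixed, $\pi_{i,n}=\delta_{t_i+\tau_n}$, and
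\[
A_{i,n}=A_i\setminus S_n,\qquad S_n:=\{x:\ nx_1\in[0,1)+2\mathbb Z\}.
\]
The depth is unchanged.
\end{itemize}

\begin{lem}[Stability under delay]\label{lem:delay}
In all three cases, $G_n$ is positive for large $n$, with a lower bound independent of $n$.
Let $(\rho_n,\rho)$ denote either $(\lo_n,\lo)$ or $(\up_n,\up)$.
\begin{itemize}
\item[(a)] $\rho_n(t_i)\to\rho(t_i)$ uniformly on $\overline{2B}$, and $\rho_n\to\rho$ uniformly on $Q\setminus O$ for every open set $O\supset\supp\mu$.
\item[(b)] If $z_n\to z$ in $Q$, then $\limsup\rho_n(z_n)\le\rho(z)$.
\item[(c)] If $z_n\to(x,t_i)\in\supp\mu$, then $\liminf\Phi(\lo_n(z_n))\ge\Phi(a_i(x))-2\Lambda h$.
\end{itemize}
\end{lem}

\begin{proof}
The heights and masses of $G_n$ are bounded.
Hence $|\rho_n|\le M'$ for some $M'$, and $J(\rho_n)$ is bounded in $L^{p'}$.
Up to time $t_1$ we have $\rho_n=\rho$.

\medskip\noindent\textbf{Step 1. Convergence in $L^1$.}
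We claim that $\rho_n(t)\to\rho(t)$ in $L^1(D)$ for every $t$.
Suppose this holds at $t_i$, and put $t_{I+1}:=T$.
The spatial marginal of the delayed cut is still $h\one_{E_i}$.
Testing with $\zeta\in C_c^\infty(D)$ therefore gives
\begin{equation}\label{eq:weak-trace}
\Bigl|\int_D\zeta\bigl(\rho_n(t)-\rho(t_i+)\bigr)\Bigr|\le o(1)+C_\zeta(t-t_i)^{1/p},\qquad t_i+\tau_n<t\le t_{i+1}.
\end{equation}
By (F5), a subsequence converges in $L^1(D)$ at almost every time.
By $L^1$ contraction, it converges at every $t\in(t_i,t_{i+1}]$, and the limit solves the same equation as $\rho$ on compact subintervals.
The limit has finite energy on all of $(t_i,t_{i+1})$, and by \eqref{eq:weak-trace} it takes the value $\rho(t_i+)$ weakly.
By (F1) it equals $\rho$.
The claim follows by induction on $i$.

\medskip\noindent\textbf{Step 2. Positivity.}
Choose $c\in(0,c_0)$ and $r\in(0,R/2)$ such that $\Phi(\lo)\ge c$ on $Q$, and $\Phi(a_i)\ge2\Lambda h+c$ within distance $2r$ of $A_i$.
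Take $\theta$ from Lemma \ref{lem:barrier} for $(M',r,c/8)$, so small that $\Lambda\theta\|e\|_\infty\le c/8$.
Let $t_1=s_0<s_1<\dots<s_{k_0}=T_0$ be a partition of mesh at most $\theta$ that contains all $t_i$.
We show by induction on $k$ that $\Phi(\lo_n)\ge c/2$ on $3B\times(0,s_k]$ for large $n$, and that $\lo_n(s_k)\to\lo(s_k)$ uniformly on $\overline{2B}$.
This is clear for $k=0$.

Assume it for $k$, and let $x_0\in\overline{2B}$.
Suppose first that $s_k=t_i$ and $B_r(x_0)$ meets $A_i$.
Then $\Phi(\lo_n(s_k+))\ge\Lambda h+c-o(1)$ on $B_r(x_0)$, and the height in $B_r(x_0)\times(s_k,s_{k+1}]$ is at most $h+\theta\|e\|_\infty$.
In all other cases, the induction hypothesis and \eqref{eq:lateral} give $\Phi(\lo_n(s_k+))\ge c-o(1)$ on $B_r(x_0)$, and the height is at most $\theta\|e\|_\infty$.
Either way, Lemma \ref{lem:barrier} yields $\Phi(\lo_n)\ge c/2$ on $\overline{2B}\times(s_k,s_{k+1}]$ for large $n$.
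By \eqref{eq:lateral}, this bound extends to $3B$.
Now (F4) and Step 1 give uniform convergence at time $s_{k+1}$, which closes the induction.

\medskip\noindent\textbf{Step 3. Pointwise limits.}
Since $\up_n\ge\lo_n$, both sequences are bounded below by a positive constant on $3B\times(0,T_0]$.
By (F4) and Step 1, they converge uniformly near every point of $Q\setminus\supp\mu$, and on $\overline{2B}\times[t_i-\varepsilon,t_i]$ for small $\varepsilon$.
This proves (a).
It also proves (b) and (c), except when $z_n\to(x,t_i)\in\supp\mu$ from later times.

In that case, fix $\varepsilon>0$.
On a small ball around $x$ and for large $n$,
\[
\Phi(\rho(x,t_i))-\Lambda h-\varepsilon\le\Phi(\rho_n(t_i+))\le\Phi(\rho(x,t_i))+\varepsilon .
\]
The height over a short interval after $t_i$ is at most $h+\varepsilon$.
Apply Lemma \ref{lem:barrier} and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{The effect of splitting}

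For $0<h<a$, let $w^{a,h}(y,t)$ be the solution of \eqref{eq:free} on $\R/2\mathbb Z$ with $F=0$ and initial value $a-h\one_{(0,1)}$.
It takes values in $[a-h,a]$, and by contraction it depends continuously on $a$ in $L^1$.

\begin{lem}[Loss of level]\label{lem:loss}
Fix $\gamma>0$ and $\kappa\in\{\kappa_0,1\}$.
As $h\downarrow0$, uniformly for $a$ in compact subsets of $(0,\infty)$,
\[
\int_1^2\bigl(a-w^{a,\kappa h}(y,\gamma^ph^{2-p})\bigr)\dd y=h\,\vel_\kappa^\gamma(a)+o(h).
\]
\end{lem}

\begin{proof}
Write $w^{a,\kappa h}(y,t)=a-\kappa h\,\tilde Z\bigl(y,\sigma(a)^p(\kappa h)^{p-2}t\bigr)$.
Then $\tilde Z(0)=\one_{(0,1)}$ and
\[
\partial_t\tilde Z=\bigl(k\,|\tilde Z_y|^{p-2}\tilde Z_y\bigr)_y,\qquad k=\bigl(\Phi'(w^{a,\kappa h})/\Phi'(a)\bigr)^{p-1}.
\]
Here $k\to1$ uniformly, and $\tilde Z_y$ and $Z_y$ are bounded in $L^p((0,2)\times(0,\infty))$.
Testing the difference of the two equations with $\tilde Z-Z$ and using monotonicity gives
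$\sup_t\|\tilde Z(t)-Z(t)\|_{L^2}^2\le C\|k-1\|_\infty$.
The time $t=\gamma^ph^{2-p}$ corresponds to the time $(\kappa^{1-2/p}\gamma\sigma(a))^p$ for $\tilde Z$.
\end{proof}

For $W\in C^1((0,\infty)^2)$ and a positive sink $G$, set
\[
\mathcal W(G):=\int W(\lo,\up)\dd\mu=h\sum_i\int_{E_i}W(a_i,b_i).
\]

\begin{lem}[Splitting formula]\label{lem:split}
If $G_n$ is obtained by splitting, then
\[
\lim_{n\to\infty}\mathcal W(G_n)=\mathcal W(G)+\frac h2\sum_i\int_{A_i}\mathcal D(a_i(x),b_i(x))\dd x,
\]
where
\[
\mathcal D(a,b):=\int_1^2W\bigl(w^{a,h}(y,s),w^{b,\kappa_0h}(y,s)\bigr)\dd y-W(a,b).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:delay}(a), the levels at the times $t_i$ converge uniformly.
It remains to find the levels at time $t_i+\tau_n$ on $A_i\setminus S_n$.

Let $P\subset A_i$ be a box and $x_P\in P$.
The function
\[
w_n(x,t):=w^{a_i(x_P),h}\bigl(nx_1,n^p(t-t_i)\bigr)
\]
is a local solution with $F=0$.
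By scaling, $J(w_n)$ is bounded in $L^{p'}(P\times(t_i,t_i+\tau_n))$.
At time $t_i+$ we have $\lo_n-w_n=\lo_n(t_i)-a_i(x_P)$ on $P$.
Apply (F2) in both directions on $(t_i,t_i+\tau_n)$, with $\chi\in C_c^\infty(P)$ and $0\le\chi\le1$.
The source and flux terms are $O(\tau_n^{1/p})$.
Letting $n\to\infty$ and then $\chi\uparrow1$, we obtain
\[
\limsup_{n\to\infty}\int_P|\lo_n-w_n|(t_i+\tau_n)\le|P|\operatorname*{osc}_Pa_i .
\]
The same argument compares $\up_n$ with the rescaling of $w^{b_i(x_P),\kappa_0h}$.

All these functions take values in a fixed compact subset of $(0,\infty)$, where $W$ is Lipschitz.
The set $P\setminus S_n$ corresponds to $y\in[1,2)$, which is half of a period.
Averaging over the period, summing over a partition of $A_i$ into boxes, and refining the partition gives the formula.
\end{proof}

\section{Construction of the solutions}\label{sec:construction}

\subsection{One step of the descent}

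A positive sink $G=e+\mu$ with $\mu\ne0$ is \emph{of type $(l,L)$} if
\[
\Phi(a_i)>\Phi(l)+2\Lambda h\quad\text{and}\quad b_i<L\qquad\text{on each }\overline{E_i}.
\]
Let $O$ be open with $\supp\mu\subset O\Subset B\times(0,T_0)$.
A positive sink $G'$ is \emph{$(O,\delta)$-close} to $G$ if
\[
\sup_{Q\setminus O}\bigl(|\lo'-\lo|+|\up'-\up|\bigr)<\delta,\qquad\sup_{\overline O}\up'<\sup_{\overline O}\up+\delta .
\]
Suppose $G'$ is $(O,\delta)$-close to $G$ and has its cuts in $O$.
By Lemma \ref{lem:delay}(a) and (b), the same is true of its delayed versions $G'_n$ for large $n$.

\begin{prop}[Descent]\label{prop:descent}
Let $G=e+\mu$ be of type $(l,L)$, let $(l,L)\succ(l',L')$, let $O$ be as above, and let $0<\delta<\|\mu\|$.
Then there is a sink $G'=e'+\mu'$ of type $(l',L')$ that is $(O,\delta)$-close to $G$ and satisfies
\[
e'\ge e,\qquad\supp(e'-e)\cup\supp\mu'\subset O,\qquad\|G'\|=\|G\|,\qquad\|\mu'\|>\|\mu\|-\delta .
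\]
\end{prop}

\begin{proof}
\textbf{Step 1. A Lyapunov function.}
Take $\gamma$ from \eqref{eq:race} and write $\vel_\kappa=\vel_\kappa^\gamma$.
Choose $\varepsilon\in(0,L'/2)$ so small that
\[
(1+\varepsilon)\int_{L'-2\varepsilon}^L\frac{\dd r}{\vel_{\kappa_0}}<\int_{l'+2\varepsilon}^l\frac{\dd r}{\vel_1}.
\]
Put $V(a):=\int_a^l\dd r/\vel_1$.
Let $U\in C^1(0,\infty)$ vanish on $(0,L'-2\varepsilon]$ and satisfy $0\le U'\le(1+\varepsilon)/\vel_{\kappa_0}$, with equality in the upper bound on $[L'-\varepsilon,\infty)$.
Then $U(L)<V(l'+2\varepsilon)$.
Set
\[
W(a,b):=\exp\bigl(\Gamma[V(a)+U(b)]\bigr),
\]
with $\Gamma>0$ so large that
\begin{equation}\label{eq:Gamma}
\|\mu\|\exp\bigl(\Gamma[U(L)-V(l'+2\varepsilon)]\bigr)<\delta/2 .
\end{equation}

Consider splitting with depth $h'$ and $s=\gamma^p(h')^{2-p}$.
For $a\in[l'+2\varepsilon,M]$ and $b\in[L'-\varepsilon,M]$, a first-order expansion of $W$ and Lemma \ref{lem:loss} give, uniformly,
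\[
\mathcal D(a,b)=h'\,\Gamma W(a,b)\bigl(1-(1+\varepsilon)\bigr)+o(h').
\]
We can therefore fix $h'=h/N$ and $c>0$ such that
\begin{equation}\label{eq:drift}
\mathcal D(a,b)\le-2c\quad\text{for these }a,b,\qquad2\Lambda h'<\min\{\Phi(l'),\,\Phi(l'+\varepsilon)-\Phi(l')\}.
\end{equation}

\medskip\noindent\textbf{Step 2. An almost minimal sink.}
Let $\mathcal C$ be the class of positive sinks $e+\tilde\mu$ of depth $h'$ that are $(O,\delta)$-close to $G$ and satisfy
\[
\|\tilde\mu\|=\|\mu\|,\qquad\supp\tilde\mu\subset O,\qquad\rho[e+\tilde\mu]>l'\ \text{ on }\supp\tilde\mu .
\]
Subdivide $G$ into cuts of depth $h'$.
By Lemma \ref{lem:delay}(b) and (c), for large $n$ this gives a member of $\mathcal C$ with $\lo>l$ and $\up<L$ on all its cuts.
Hence $\inf_{\mathcal C}\mathcal W<\|\mu\|e^{\Gamma U(L)}$.
Choose $\tilde G=e+\tilde\mu\in\mathcal C$ with
\[
\mathcal W(\tilde G)<\|\mu\|e^{\Gamma U(L)},\qquad\mathcal W(\tilde G)<\inf_{\mathcal C}\mathcal W+c\delta/2 .
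\]
For the rest of the proof, $\lo,\up,E_i,a_i,b_i$ refer to $\tilde G$.

Since $U\ge0$ and $V$ is decreasing, Markov's inequality and \eqref{eq:Gamma} give
\begin{equation}\label{eq:bad1}
\tilde\mu\{\lo\le l'+2\varepsilon\}<\delta/2 .
\end{equation}
We claim that also
\begin{equation}\label{eq:bad2}
\tilde\mu\{\lo>l'+2\varepsilon,\ \up>L'-\varepsilon\}\le\delta/2 .
\end{equation}
Otherwise there are elementary sets $A_i\subset E_i$ with $h'\sum_i|A_i|>\delta/2$, such that $a_i>l'+2\varepsilon$ and $b_i>L'-\varepsilon$ on $\overline{A_i}$.
They satisfy \eqref{eq:room} by \eqref{eq:drift}.
Split $\tilde G$ along these sets.
By Lemma \ref{lem:delay} and \eqref{eq:drift}, the resulting sinks $\tilde G_n$ belong to $\mathcal C$ for large $n$.
But Lemma \ref{lem:split} gives
\[
\lim_{n\to\infty}\mathcal W(\tilde G_n)\le\mathcal W(\tilde G)-ch'\sum_i|A_i|<\inf_{\mathcal C}\mathcal W,
\]
a contradiction.

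\medskip\noindent\textbf{Step 3. Smoothing the remainder.}
Partition each $E_i$ into small boxes.
Let $A_i$ be the union of those boxes whose closure meets $\{a_i\le l'+\varepsilon\}\cup\{b_i\ge L'\}$.
If the boxes are small enough, then
\[
A_i\subset\{a_i\le l'+2\varepsilon\}\cup\{b_i>L'-\varepsilon\}.
\]
Thus $h'\sum_i|A_i|<\delta$ by \eqref{eq:bad1} and \eqref{eq:bad2}.
Condition \eqref{eq:room} holds because $a_i>l'$ on $\overline{E_i}$.
Smooth $\tilde G$ along the sets $A_i$, and let $G'$ be the result for a large $n$.
On $\overline{E_i\setminus A_i}$ we have $a_i>l'+\varepsilon$ and $b_i<L'$, and these inequalities persist by Lemma \ref{lem:delay}(a).
By \eqref{eq:drift}, $G'$ is of type $(l',L')$.
The other properties hold by construction.
\end{proof}

\subsection{Iteration}

\begin{prop}[Sinks concentrating at level zero]\label{prop:iteration}
There are open sets $O_j\Subset B\times(0,T_0)$ with $\overline{O_{j+1}}\subset O_j$ and $|O_j|\to0$, bounded functions $e_j,g_j\ge0$, and $\mathfrak m>0$ with the following properties.
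Put
\[
K:=\bigcap_jO_j,\qquad\lo_j:=\rho[e_j+g_j],\qquad\up_j:=\rho[\kappa_0(e_j+g_j)].
\]
\begin{itemize}
\item[(i)] The functions $e_j$ are supported in $O_0$ and nondecreasing in $j$, and $e_j=e_k$ outside $O_k$ for $j\ge k$. Also $\supp g_j\subset O_j$, $\int(e_j+g_j)=\mathfrak m$ and $\int g_j\ge\mathfrak m/2$.
\item[(ii)] Each sink $e_j+g_j$ is positive, and $\inf_{j\ge k}\inf_{Q\setminus O_k}\lo_j>0$ for every $k$.
\item[(iii)] The functions $\up_j$ converge uniformly on $Q$ to a continuous function $\rho_\infty\ge0$ with zero set $K$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G_0=\mu_0$ be a single cut on a box in $B$ at time $T_0/2$, of depth $h\le\min\{M,c_0/(4\Lambda)\}$.
By \eqref{eq:initial}, Lemma \ref{lem:barrier} and the choice of $T_0$, it is of type $(l_0,L_0)$.
Put $\mathfrak m:=\|\mu_0\|$ and $e_0:=0$.

Suppose $G_j=e_j+\mu_j$ is of type $(l_j,L_j)$.
The set $\supp\mu_j$ is a compact null set, and $\rho[\kappa_0G_j]$ is upper semicontinuous.
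We can therefore choose an open set $O_j\supset\supp\mu_j$ with $|O_j|<2^{-j}$ and
\[
\sup_{\overline{O_j}}\rho[\kappa_0G_j]<L_j ,
\]
compactly contained in $O_{j-1}$, or in $B\times(0,T_0)$ if $j=0$.
Let
\[
f_j:=\inf_Q\rho[G_j]>0,\qquad\delta_j:=2^{-j-3}\min\{1,\mathfrak m,f_0,\dots,f_j\}.
\]
Define $G_{j+1}$ by Proposition \ref{prop:descent} with $(O,\delta)=(O_j,\delta_j)$.
Separately, smooth all cuts of $G_j$ to obtain a positive sink $e_j+g_j$ that is $(O_j,\delta_j)$-close to $G_j$ and has $\supp g_j\subset O_j$.

Since $\sum_{i\ge k}\delta_i\le2\delta_k$, property (i) holds.
Adding the closeness estimates, we find for $j\ge k$ that
\[
|\lo_j-\rho[G_k]|+|\up_j-\rho[\kappa_0G_k]|\le3\delta_k\ \text{ on }Q\setminus O_k,\qquad0<\up_j\le L_k+3\delta_k\ \text{ on }\overline{O_k}.
\]
As $3\delta_k\le f_k/2$, this gives (ii).
As $L_k+\delta_k\to0$, it also shows that the continuous functions $\up_j$ form a uniform Cauchy sequence on $Q$.
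Their limit vanishes on $K$, and by (ii) it is positive elsewhere.
\end{proof}

\subsection{Penalization and proof of the main result}\label{sub:proof}

The density $e_j$ acts at positive levels, where the solutions for different multiples of the sink do not touch a common obstacle.
We switch it off away from contact by a bounded penalization, like those in \cite{BLS,Liu}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. The obstacle and the approximate solutions.}
Choose $\zeta\in C_c(2B\times(0,T_0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $\overline{O_0}$.
Define
\[
\varphi:=\zeta\rho_\infty+(1-\zeta)M,\qquad\psi:=r_*-\Phi(\varphi).
\]
Then $\psi$ is continuous and has the stated bounds, $\{\psi=r_*\}=K$, and $K$ is a compact null set.
Under \eqref{eq:change}, the constraint $u\ge\psi$ reads $\rho\le\varphi$.

Let $\Theta_j(r):=\min\{1,(1+jr)^+\}$.
For $\kappa\in[\kappa_0,1]$, let $\rho_j^\kappa$ be the Dirichlet solution with initial value $\rho_0$ and $F=-\nu_j^\kappa$, where
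\[
\nu_j^\kappa:=\kappa g_j+\kappa_0e_j\,\Theta_j(\rho_j^\kappa-\up_j).
\]
It exists by (F1), (F2) and the contraction mapping theorem, since $e_j$ is bounded and $\Theta_j$ is Lipschitz.
We have $\nu_j^\kappa\le e_j+g_j$ everywhere, and $\nu_j^\kappa\ge\kappa_0(e_j+g_j)$ on $\{\rho_j^\kappa\ge\up_j\}$.
Hence (F2) gives
\begin{equation}\label{eq:sandwich}
\lo_j\le\rho_j^\kappa\le\up_j .
\end{equation}
In particular, $\min\{0,\operatorname{ess\,inf}\rho_0\}\le\rho_j^\kappa\le M$, and $\rho_j^\kappa$ is continuous on $Q$.
Since $\Theta_j$ is nondecreasing, (F2) also gives, for $\kappa<\kappa'$,
\begin{equation}\label{eq:monotone}
\rho_j^{\kappa'}\le\rho_j^\kappa,\qquad\sup_t\|\rho_j^\kappa(t)-\rho_j^{\kappa'}(t)\|_{L^1(D)}\le(\kappa'-\kappa)\mathfrak m .
\end{equation}

Where $\nu_j^\kappa>0$, either the point lies in $O_j$ or $\rho_j^\kappa>\up_j-1/j$.
By \eqref{eq:sandwich} and Proposition \ref{prop:iteration}(iii), there are numbers $\varepsilon_j\to0$ such that
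\[
\rho_j^\kappa\le\rho_\infty+\varepsilon_j\ \text{ on }Q,\qquad\rho_j^\kappa\ge\rho_\infty-\varepsilon_j\ \text{ on }\supp\nu_j^\kappa .
\]
The function $\varphi_j:=\max\{\rho_j^\kappa,\varphi-\varepsilon_j\zeta\}$ is continuous, because it equals $M$ outside $\supp\zeta$.
It satisfies $|\varphi_j-\varphi|\le\varepsilon_j$, and it equals $\rho_j^\kappa$ on $\supp\nu_j^\kappa$.
Thus $u_j^\kappa:=r_*-\Phi(\rho_j^\kappa)$ solves \eqref{eq:problem} with the bounded reaction $\nu_j^\kappa$ and the obstacle $\psi_j:=r_*-\Phi(\varphi_j)$, and $\psi_j\to\psi$ uniformly.

\medskip\noindent\textbf{Step 2. Compactness.}
By (F5) and \eqref{eq:monotone}, there is a subsequence along which $\rho_j^\kappa\to\rho^\kappa$ in $L^1(D_T)$ for every $\kappa$, and $g_j\rightharpoonup\lambda$ as measures.
The measure $\lambda$ is carried by $K$ and has mass at least $\mathfrak m/2$.
Fix $\kappa$, and omit it from $\rho_j^\kappa$, $\rho^\kappa$, $u_j^\kappa$ and $\nu_j^\kappa$.

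The convergence $\rho_j\to\rho$ is uniform on $Q$.
Indeed, for $j>k$ the sources outside $O_{k+1}$ are bounded by $e_{k+1}$.
By Proposition \ref{prop:iteration}(ii), \eqref{eq:sandwich}, \eqref{eq:lateral} and (F4), the convergence is uniform on $Q\setminus O_k$.
On $O_k$ we have $0\le\rho_j\le\up_j$, which is uniformly small for large $k$.

The second term of $\nu_j$ is dominated by $\sup_je_j\in L^1(D_T)$.
Along a further subsequence we therefore have
\[
\nu_j\rightharpoonup\nu_\kappa=\kappa\lambda+f_\kappa,\quad0\le f_\kappa\in L^1(D_T),\qquad J(\rho_j)\rightharpoonup\mathbf w\ \text{ in }L^{p'},
\]
and $\nabla\Phi(\rho_j)\rightharpoonup\nabla\Phi(\rho)$ in $L^p$.
The limit satisfies $\partial_t\rho=\dv\mathbf w-\nu_\kappa$ and $\rho\le\varphi$, and $\supp\nu_\kappa\subset\overline{O_0}$.
Passing to the limit in $\int(\varphi_j-\rho_j)\nu_j=0$ shows that $\rho=\varphi$ on $\supp\nu_\kappa$.

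\medskip\noindent\textbf{Step 3. The flux and continuity in time.}
Let $0\le\phi\in C_c^\infty(D_T\setminus K)$.
Near $\supp\phi$ the limit source is the integrable function $-f_\kappa$.
By (F3), we may test the equation for $\rho_j$ with $\Phi(\rho_j)\phi$, and the equation for $\rho$ with $\Phi(\rho)\phi$.
By Step 2, all terms other than the principal one converge.
Hence
\[
\int\phi\,J(\rho_j)\cdot\nabla\Phi(\rho_j)\to\int\phi\,\mathbf w\cdot\nabla\Phi(\rho),
\]
and consequently
\[
\int\phi\,\bigl(J(\rho_j)-J(\rho)\bigr)\cdot\bigl(\nabla\Phi(\rho_j)-\nabla\Phi(\rho)\bigr)\to0 .
\]
Since $A$ is strictly monotone and $|K|=0$, the gradients converge in measure on $D_T$.
Thus $\mathbf w=J(\rho)$, and $J(\rho_j)\to J(\rho)$ in $L^1(D_T)$.

Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $B$ and $\chi=1$ outside $2B$.
By (F2),
\[
\sup_t\int_D\chi|\rho_j-\rho_k|(t)\le\int_{D_T}|J(\rho_j)-J(\rho_k)||\nabla\chi|\to0\qquad(j,k\to\infty).
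\]
Together with uniform convergence on $Q$ and $L^1$ contraction after time $T_0$, this gives $\rho_j\to\rho$ in $C([0,T];L^1(D))$.

Therefore $u_\kappa:=r_*-\Phi(\rho)$ and $\nu_\kappa$ form a solution in the sense of Definition \ref{def:solution}, and (ii) and (iii) hold.
The singular part of $\nu_\kappa$ is $\kappa\lambda$.
A solution determines its reaction through the equation, so different values of $\kappa$ give different functions $u_\kappa$.
This proves (i).

\medskip\noindent\textbf{Step 4. The entropy and variational inequalities.}
By (F3), the pair $(u_j,\nu_j)$ satisfies \eqref{eq:entropy} with equality and with obstacle $\psi_j$.
Testing its equation with $\phi(v-u_j)$ shows that the left-hand side of \eqref{eq:variational}, written for $u_j$, equals
\[
\int\phi(v-u_j)\nu_j\ge\int\phi(\psi-\psi_j)\nu_j\ge-\mathfrak m\|\phi\|_\infty\|\psi-\psi_j\|_\infty .
\]
In both relations, Fatou's lemma applies with the favorable sign to the term containing $|\nabla u_j|^p$.
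All other terms converge by Steps 1--3.
This proves (iv).
\end{proof}

\subsection{The two classes of nonlinearities}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Here $r_*=0$ and $\Phi(r)=|r|^{1/m-1}r$, so $\sigma(r)$ is a multiple of $r^{(1/m-1)/p'}$.
Condition \eqref{eq:range} says that this exponent is at least $1$.
By Lemma \ref{lem:leak},
\[
\int_0^l\frac{\dd r}{\vel_1^1(r)}\ge\frac1C\int_0^l\frac{\dd r}{\sigma(r)}=\infty\qquad\text{for every }l>0 .
\]
Fix any $\kappa_0\in(0,1)$.
For arbitrary $l,L>0$, it follows that $(l,L)\succ(l',L/2)$ once $l'$ is small enough.
So a descending chain starts at every pair.
Take $L_0>\|\rho_0\|_\infty$, take $l_0$ below the positive lower bound of $\rho_0$ on the given ball, and apply Theorem \ref{thm:main}.
Here $\Phi(M)=\|\xi\|_\infty$, so $|u_\kappa|\le\|\psi\|_\infty$.
\end{proof}

\begin{rem}[An integral criterion]
The same proof yields a descending chain whenever Assumption \ref{ass:beta} holds and $\int_0\dd r/\sigma(r)=\infty$.
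In terms of $\beta$, this says that $(\beta')^{2-1/p}$ is not integrable to the left of $r_*$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:almost-linear}]
Put $\sigma_0:=(1+\varepsilon)^{-1/p'}<1$.
Since $\mathcal L>0$ and $\mathcal L(0+)=0$, there are $\gamma_1>0$ and $\theta\in(0,1)$ with
\begin{equation}\label{eq:contrast}
\mathcal L(\sigma_0\gamma_1)<\theta\,\mathcal L(\gamma_1).
\end{equation}
Fix $q\in(\theta,1)$.
Choose $\omega>0$ and then $\omega_1>0$ so small that, with $\ell:=1-\omega_1-\theta\omega$,
\begin{equation}\label{eq:geometry}
q(1+\omega)<\ell,\qquad(1-q)\omega_1<(q-\theta)\omega .
\end{equation}
By the first inequality, there is a smooth function $\sigma:(0,\infty)\to[\sigma_0,1]$ such that
\[
\sigma(qr)=\sigma(r),\qquad\sigma=1\ \text{ on }[1,1+\omega],\qquad\sigma=\sigma_0\ \text{ on }[\ell,1-\omega_1].
\]
Set $\Phi(r):=\int_0^r\sigma^{p'}$ for $r>0$ and $\Phi(r):=r$ for $r\le0$, and define
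\[
r_*:=\Phi(1),\qquad\beta(u):=1-\Phi^{-1}(r_*-u).
\]
Then $\beta(0)=0$, $\beta$ is smooth except at $r_*$, $1\le\beta'\le1+\varepsilon$, and $\Phi$ is the function in \eqref{eq:change}.

We claim that, for $\kappa_0$ close to $1$,
\begin{equation}\label{eq:cycle}
(1-\omega_1,\,1+\omega)\succ(\ell,\,1)\succ\bigl(q(1-\omega_1),\,q(1+\omega)\bigr).
\end{equation}
For the first relation take $\gamma=\gamma_1$.
Then \eqref{eq:race} reads
\[
\frac{\omega}{\kappa_0\mathcal L(\kappa_0^{1-2/p}\gamma_1)}<\frac{\theta\omega}{\mathcal L(\sigma_0\gamma_1)},
\]
which holds for $\kappa_0$ near $1$ by \eqref{eq:contrast}.
For the second relation let $\gamma\to\infty$.
Then $\vel_\kappa^\gamma\to\kappa/2$ uniformly, so it suffices to have
\[
\frac{1-q(1+\omega)}{\kappa_0}<\ell-q(1-\omega_1).
\]
For $\kappa_0=1$ this is the second inequality in \eqref{eq:geometry}, so it holds for $\kappa_0$ near $1$.

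Since $\sigma(qr)=\sigma(r)$, the relations \eqref{eq:cycle} remain true after multiplication by $q^k$.
Together they form a descending chain starting at $(l_0,L_0)=(1-\omega_1,1+\omega)$.
For $\xi=0$ we have $\rho_0\equiv1\in(l_0,L_0)$, $M=1$ and $r_*-\Phi(M)=0$.
Theorem \ref{thm:main} now gives an obstacle $0\le\psi\in C_c(D_T)$ and a continuum of solutions with $0\le u_\kappa\le r_*=\|\psi\|_\infty$.
\end{proof}

\end{document}
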